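\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Nn}{\mathcal{N}}

\begin{document}

\title{Orthogonal Ensemble at the Elliptic Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At $t=q^{1/2}$ the elliptic Selberg integral defines an ensemble of orthogonal type. We construct its skew orthogonal functions from the biorthogonal functions of Spiridonov and Zhedanov. For any number of particles, we show that the correlation kernel is an explicit rank one perturbation of the kernel of the elliptic unitary ensemble. This is done on the unit circle and on the elliptic lattice, and it extends the theorem of Li, Shen, Yu and Forrester for the classical weights on the exponential lattice. On the circle we also treat arbitrary positive weights. Their kernel is always a rank one perturbation of the kernel of a determinantal process, and the latter can be taken of Christoffel--Darboux type only for the elliptic Selberg weight.
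\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A log-gas with density proportional to $\prod_l\omega(x_l)\prod_{j<k}|x_j-x_k|^\beta$ has determinantal correlations for $\beta=2$ and Pfaffian correlations for $\beta=1,4$. The Pfaffian kernels are built from skew orthogonal polynomials, which are rarely known explicitly. Adler, Forrester, Nagao and van Moerbeke \cite{AFNM} showed that for the classical weights a first order operator links them to orthogonal polynomials. The $\beta=1$ kernel then differs from the Christoffel--Darboux kernel by a term of rank one. Widom \cite{Wi} obtained corrections of finite rank for weights with rational logarithmic derivative.

Borodin and Strahov \cite{BS} developed this theory on the linear lattice; see also \cite{Ti} for contour integral forms of the kernels. Forrester and Li \cite{FL} treated $\beta=4$ on the exponential lattice. The case $\beta=1$ on that lattice is due to Li, Shen, Yu and Forrester \cite{LSYF}. Their ensemble comes from Aomoto's $q$-Selberg integral, and its particles alternate between $q^{\Z}$ and $q^{\Z+1/2}$. For the classical $q$-weights, they express the skew orthogonal polynomials through orthogonal polynomials in the base $q^{1/2}$, and they prove the rank one formula.

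The underlying Selberg integrals are degenerations of the elliptic Selberg integral, conjectured by van Diejen and Spiridonov \cite{DS} and proved by Rains \cite{R10}. It has two nomes $p,q$ and a coupling $t$, with $\beta=2\log_qt$. For $t=q$ the orthogonal polynomials are replaced by the biorthogonal functions of Spiridonov and Zhedanov \cite{SZ,Sp}. For $t=q^{1/2}$, Rains \cite{R05} wrote the integral as a Pfaffian and derived bilinear recurrences. To our knowledge, the skew orthogonal functions and the correlation kernel of this case have not been computed.

\subsection{Motivations and main results of the article}
We address two questions.
\begin{enumerate}
\item Does the theorem of \cite{LSYF} hold at the elliptic level? There the parameters are tied to the number of particles, so no fixed weight has a sequence of skew orthogonal polynomials. On the circle there is also no lattice along which a difference operator could be inverted by summation.
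\item For which weights is a rank one formula possible at all?
\end{enumerate}

Throughout, $0<p,t<1$, $q=t^2$, and $N=n+1\geq2$ is the number of particles. We put $\varepsilon=1$ for odd $N$ and $\varepsilon=0$ for even $N$. Let
\begin{gather*}
\theta(z;p)=(z;p)_\infty(p/z;p)_\infty,\qquad \theta(z)=\theta(z;p),\qquad (z)_k=\prod_{j=0}^{k-1}\theta(t^jz),\\
\Gamma_q(z)=\prod_{j,k\geq0}\frac{1-p^{j+1}q^{k+1}/z}{1-p^jq^kz},\qquad
d\mu_q(z)=\frac{(p;p)_\infty(q;q)_\infty}{2\,\Gamma_q(z^{\pm2})}\frac{dz}{2\pi iz}.
\end{gather*}
An exponent $\pm$ inside these functions means a product over both signs. We define $\Gamma_t$ and $\mu_t$ in the same way, with $t$ in place of $q$. Both measures are positive on the unit circle $\T$. With $\mu=\mu_q$ one has
\[
d\mu_t=\chi\,d\mu,\qquad \chi(z)=(t;q)_\infty\,\theta(tz^2;q).
\]
A function is called \emph{even} if it is invariant under $z\mapsto1/z$. For an even positive weight $w$, the \emph{elliptic orthogonal ensemble} is the probability measure on $\T^N$ proportional to
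\begin{equation}\label{ens}
\prod_{i<j}\frac{\Gamma_q(tz_i^\pm z_j^\pm)}{\Gamma_q(z_i^\pm z_j^\pm)}\prod_{i=1}^Nw(z_i)\,d\mu(z_i).
\end{equation}
Its correlation functions are Pfaffians. They are described in Section \ref{s2} by an integral operator $s$, a skew inner product $\langle\cdot,\cdot\rangle$, and two scalar kernels $K$ and $J$.

For a tuple $\ba=(a_r)$ put
\[
W_\ba(z)=\prod_r\Gamma_q(a_rz^\pm),\qquad V_\ba(z)=\prod_r\Gamma_t(a_rz^\pm),\qquad \Nn_j(\ba)=(t)_{j-1}\prod_{u<v}\Gamma_t(t^{j-1}a_ua_v).
\]
Let $\ba[r]$ denote $\ba$ with $a_r$ replaced by $ta_r$. A $6$-tuple has \emph{degree} $n$ if $a_1\cdots a_6=pq^{1-n}$. For such a tuple and $w=W_\ba$, \eqref{ens} is the integrand of the elliptic Selberg integral. We write $P_\ba$ for the terminating elliptic hypergeometric series \eqref{series}. We write $S_\bb$ for the Christoffel--Darboux kernel \eqref{heineS} of the $n$-point elliptic unitary ensemble with weight $V_\bb\,d\mu_t$.

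\begin{theorem}\label{T1}
Let $\ba\in(-1,1)^6$ have degree $n$, and let $w=W_\ba$. Choose any indices $r_1,\dots,r_n\in\{1,\dots,6\}$ and put
\begin{gather*}
\ba^{(n)}=\ba,\qquad\bb^{(j)}=\ba^{(j)}[r_j],\qquad\ba^{(j-1)}=\bb^{(j)}[r_j],\\
R_j=W_{\ba^{(j)}}P_{\ba^{(j)}},\qquad\gamma_j=\frac{t^{1-j}}{\Nn_j(\bb^{(j)})},\qquad\gamma_0=0.
\end{gather*}
\begin{enumerate}
\item[(i)] The functions
\begin{equation}\label{sof}
Q_{2j}=R_{2j},\qquad Q_{2j+1}=R_{2j+1}-\frac{\gamma_{2j}}{\gamma_{2j+1}}R_{2j-1}
\end{equation}
are skew orthogonal, and $\langle Q_{2j},Q_{2j+1}\rangle=1/\gamma_{2j+1}$.
\item[(ii)] For both parities of $N$,
\begin{align}
K(x,y)&=\sum_{j=1}^n\gamma_j\big(R_{j-1}(x)R_j(y)-R_j(x)R_{j-1}(y)\big),\label{Kform}\\
J(x,y)&=\chi(x)W_{t\ba}(x)\,S_{\bb^{(n)}}(x,y)\,W_{\ba^{(n-1)}}(y)+\Big(\gamma_n(sR_{n-1})(x)+\frac{\varepsilon}{\beta_n}\Big)R_n(y).\label{Jform}
\end{align}
The term $\varepsilon/\beta_n$ is absent for even $N$, and for odd $N$
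\[
\beta_n=\prod_{u<v}\Gamma_q\big(a^{(0)}_ua^{(0)}_v\big)\prod_{j=1}^{n/2}\frac{\gamma_{2j-1}}{\gamma_{2j}}.
\]
\end{enumerate}
\end{theorem}

The first term of \eqref{Jform} is a correlation kernel, with respect to $\mu$, of the unitary ensemble with $N-1$ particles. The theorem also holds on the elliptic lattice, with the same series $P_\ba$ and, up to a common factor, the same constants $\gamma_j$ (Propositions \ref{lattice} and \ref{kernel}). On the exponential lattice the same argument returns the formulas of \cite{LSYF}. It also gives them for a positive measure on the two-sided lattice.

For the second question, let $\Theta_k$ be the space of even theta functions of degree $k$, defined in Section \ref{s2}. A kernel has \emph{Christoffel--Darboux type of order $k$} if it equals $u(x)S(x,y)v(y)$ with $S\in\Theta_{k-1}\otimes\Theta_{k-1}$ and arbitrary functions $u,v$. This includes the kernel of every $k$-point unitary ensemble, whatever its weight.

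\begin{theorem}\label{T2}
Let $w$ be even, positive and H\"older continuous on $\T$.
\begin{enumerate}
\item[(i)] $J$ is a rank one perturbation of a correlation kernel of a determinantal probability measure with $N-1$ particles.
\item[(ii)] Let $N\geq3$ and $q\notin p^\Z$. Then $J$ is a rank one perturbation of a kernel of Christoffel--Darboux type of order $N-1$ if and only if $w$ is a constant multiple of $W_\ba$, for some $\ba\in\C^6$ of degree $n$ with all $|a_r|<1$.
\item[(iii)] Let $w=W_\ba$, where $m\geq0$, $\ba\in(-1,1)^{2m+6}$, $q^n\prod_ra_r=(pq)^{m+1}$ and $N\geq2m+2$. Suppose that $q^j\notin p^\Z$ for $j\geq1$ and that $a_ua_v\notin p^\Z q^\Z$ for all $u\le v$. Then the least rank of $J-S$, over all kernels $S$ of Christoffel--Darboux type of any order, is exactly $m+1$.
\end{enumerate}
\end{theorem}

As in \cite{LSYF}, the use of a skew adjoint operator that is tridiagonal in a suitable basis follows \cite{AFNM}. Our difference operator is a raising operator of the kind used in \cite{R10}. The parity pattern in \eqref{sof} is related to the vanishing integrals of \cite{RV} and their elliptic versions \cite{R18}, which also compare two bases $t$ and $t^2$. Theorem \ref{T2}(i) is modelled on the superposition identities of \cite{FR} and on the relation between the Bures and Cauchy ensembles in \cite{FK}. The upper bound in (iii) is an elliptic form of Widom's theorem.

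\subsection{Organization of the article}
Section \ref{sec2ref} puts \eqref{ens} in Pfaffian form and recalls the correlation kernel. In Section \ref{s3} we collect the facts needed for $\beta=2$, invert the operator $s$, and construct the skew orthogonal functions. Section \ref{s4} treats the elliptic and exponential lattices. The kernel formulas and Theorem \ref{T2} are proved in Section \ref{s5}. Section \ref{s6} contains further remarks.

\section{The elliptic Selberg integral and the $\beta=1$ ensemble}\label{s2}\label{sec2ref}

We use the standard relations $\theta(pz)=\theta(1/z)=-z^{-1}\theta(z)$ and
\begin{gather*}
\Gamma_q(qz)=\theta(z)\Gamma_q(z),\qquad\Gamma_q(pz)=\theta(z;q)\Gamma_q(z),\\
\Gamma_q(z)\Gamma_q(pq/z)=1,\qquad\Gamma_t(z)=\Gamma_q(z)\Gamma_q(tz).
\end{gather*}
In particular $V_\ba=W_\ba W_{t\ba}$. Let $\Theta_k$ be the $(k+1)$-dimensional space of even holomorphic functions on $\C^*$ with $f(pz)=(pz^2)^{-k}f(z)$. Put
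\[
\psi(x,y)=x^{-1}\theta(xy^\pm),\qquad\Delta(z)=\prod_{i<j}\psi(z_j,z_i),\qquad\vartheta(z)=z^{-1}\theta(z^2).
\]
There is a basis $\phi_1,\phi_2$ of $\Theta_1$ with $\psi(x,y)=\phi_1(x)\phi_2(y)-\phi_2(x)\phi_1(y)$, and $\Theta_k$ consists of the homogeneous polynomials of degree $k$ in $\phi_1,\phi_2$. The formulas of Vandermonde, Lagrange and Heine therefore hold in $\Theta_k$, with $\psi(x,y)$ in place of $x-y$.

\subsection{Pfaffian form of the ensemble}
The function
\[
X(z)=\frac{\theta(-t^{1/2}z^\pm;q)}{\theta(t^{1/2}z^\pm;q)}
\]
is even, is positive on $\T$, and satisfies $X(tz)=-X(z)$. It is $q$-periodic of order two. We have
\begin{equation}\label{sigma}
\sigma(x,y):=\frac{t^{1/2}\,\theta(yx^\pm;q)}{y\,\theta(tyx^\pm;q)}=\frac{X(y)-X(x)}{X(y)+X(x)}.
\end{equation}
Indeed, both sides are $q$-periodic in $y$, with zeros $x^{\pm1}$, poles $tx^{\pm1}$, and value $1$ at $y=t^{1/2}$. Define
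\[
s(x,y)=\frac{\sigma(x,y)}{\kappa},\qquad\kappa=\frac{t^{1/2}(p;p)_\infty(t;q)_\infty}{(q;q)_\infty},\qquad F=1.
\]
For even $N$ the next identity is in \cite{R05}.

\begin{proposition}
Let $f_0,\dots,f_n$ be a basis of $H=w\Theta_n$. The density in \eqref{ens} is proportional to
\begin{equation}\label{pf}
\det[f_j(z_i)]\,\Pf[s(z_i,z_j)],
\end{equation}
where for odd $N$ the skew symmetric matrix is bordered by a last column $[F(z_i)]$ and the corresponding row.
\end{proposition}

\begin{proof}
From $1/\Gamma_q(z^\pm)=\theta(z)\theta(1/z;q)$ and $\Gamma_q(tz^\pm)=1/\theta(tz;q)$ we get
\begin{equation}\label{pair}
\frac{\Gamma_q(tx^\pm y^\pm)}{\Gamma_q(x^\pm y^\pm)}=t^{-1/2}\psi(y,x)\sigma(x,y).
\end{equation}
This is non-negative on $\T^2$, the left side being a squared modulus. The product of the factors $\psi$ and $w$ gives the determinant. By \eqref{sigma} and Schur's Pfaffian identity, $\prod_{i<j}\sigma(z_i,z_j)=\Pf[\sigma(z_i,z_j)]$ for even $N$. For odd $N$, add the variable $z_{N+1}=t^{1/2}$.
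\end{proof}

\subsection{Correlation functions}
For use on lattices, we now allow any measure space, any bounded skew symmetric kernel $s$, any bounded function $F$, and any $N$-dimensional space $H$ of integrable functions. Complex values are permitted. Write
\[
(f,g)=\int fg\,d\mu,\qquad(sf)(y)=\int s(x,y)f(x)\,d\mu(x),\qquad\langle f,g\rangle=(sf,g).
\]
The symbol $s_x$ means $s$ acting in the variable $x$. By de Bruijn's formula \cite{dB}, the partition function of \eqref{pf} is the Pfaffian of the moment matrix $[\langle f_j,f_k\rangle]$, bordered by $[(F,f_j)]$ for odd $N$. We assume it is non-zero, as it is for \eqref{ens}.

\begin{proposition}\label{corr}
There are a unique skew symmetric $K\in H\otimes H$ and a unique $\varphi\in H$ with the following properties. The kernel $J(x,y)=s_xK(x,y)+F(x)\varphi(y)$ satisfies
\begin{equation}\label{rep}
\int f(x)J(x,y)\,d\mu(x)=f(y)\qquad(f\in H).
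\end{equation}
For even $N$, $\varphi=0$. For odd $N$,
\begin{equation}\label{odd}
(F,K(\cdot,y))=0,\qquad(F,\varphi)=1,\qquad\langle\varphi,f\rangle=0\quad(f\in H).
\end{equation}
The correlation functions of \eqref{pf} with respect to $\mu$ are
\[
\rho_k(z_1,\dots,z_k)=\Pf\begin{bmatrix}K(z_i,z_j)&J(z_j,z_i)\\-J(z_i,z_j)&-I(z_i,z_j)\end{bmatrix}_{i,j=1}^k,
\]
where $I(x,y)=s(x,y)-s_xs_yK(x,y)+(s\varphi)(x)F(y)-F(x)(s\varphi)(y)$.
\end{proposition}

\begin{proof}
For even $N$, \eqref{rep} says that the coefficient matrix of $K$ is the inverse transpose of the moment matrix. The formula for $\rho_k$ is then \cite[Theorem 1.1]{R00}. For odd $N$, add a point $\infty$ of mass one, with $s(x,\infty)=F(x)$. Extend the functions of $H$ by zero and adjoin the indicator $\delta$ of $\infty$. Then \eqref{rep} and \eqref{odd} are the condition of the even case for $K+\varphi\otimes\delta-\delta\otimes\varphi$.
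\end{proof}

Put $H^0=\{f\in H:(F,f)=0\}$, and let $E=sH$ for even $N$ and $E=sH^0+\C F$ for odd $N$. Then $J\in E\otimes H$ and $\dim E\leq N$. By \eqref{rep}, $\dim E=N$ and the pairing of $E$ with $H$ is non-degenerate. Moreover $J$ is its \emph{reproducing kernel}, that is, $J=\sum_je_j\otimes f_j$ for dual bases.

\begin{lemma}\label{rank}
Let $G\subset E$ and $H'\subset H$ have dimension $k$ and pair non-degenerately, with reproducing kernel $S$. Then $J-S$ has rank $N-k$.
\end{lemma}

\begin{proof}
Extend dual bases of $G$ and $H'$ by dual bases of $E\cap(H')^\perp$ and $H\cap G^\perp$.
\end{proof}

\section{Biorthogonal functions, skew orthogonal functions and inverse operator}\label{s3}

\subsection{The functions for $\beta=2$}
The material of this part is essentially known \cite{SZ,Sp,R10}. We include proofs to fix the normalization. If $|b_r|<1$ and $t^{2n-2}b_1\cdots b_6=pt$, then
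\begin{equation}\label{selberg}
\frac1{n!}\int_{\T^n}\Delta(z)^2\prod_iV_\bb(z_i)\,d\mu_t(z_i)=C_n(\bb):=\prod_{j=1}^n\Nn_j(\bb).
\end{equation}
This is the determinantal case of the elliptic Selberg integral; see \cite[Section 2]{Ro} for a short proof. The case $n=1$ is Spiridonov's beta integral.

Let $\ba\in(-1,1)^6$ have degree $n\geq1$. Then $p<|t^ja_ua_v|<1$ for $u\neq v$ and $0\le j\leq2n-2$. So the constants below are finite and non-zero. Each $\bb=\ba[r]$ satisfies the hypothesis of \eqref{selberg}. Define
\begin{align}
P_\ba(x)&=\frac1{n!\,C_n(\ba)}\int_{\T^n}\Delta(z)^2\prod_i\psi(x,z_i)V_\ba(z_i)\,d\mu_t(z_i),\label{heineP}\\
S_\bb(x,y)&=\frac1{(n-1)!\,C_n(\bb)}\int_{\T^{n-1}}\Delta(z)^2\prod_i\psi(x,z_i)\psi(y,z_i)V_\bb(z_i)\,d\mu_t(z_i),\label{heineS}
\end{align}
and put $P_\ba=1$ in degree $0$. By Heine's formulas, $P_\ba\in\Theta_n$ is orthogonal to $\Theta_{n-1}$ for the positive measure $V_\ba\,d\mu_t$, which determines it up to a factor. Also $S_\bb$ is the reproducing kernel of $\Theta_{n-1}$ for $V_\bb\,d\mu_t$.

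\begin{proposition}
With $\bb=\ba[r]$, we have
\begin{gather}
P_\ba(a_r)=a_r^{-n}\prod_{u\neq r}(a_ra_u)_n,\label{eval}\\
\int_\T fP_{\bb[r]}V_\bb\,d\mu_t=\frac{b_r^{\,n-1}\,\Nn_n(\bb)}{\prod_{u\neq r}(b_rb_u)_{n-1}}\,f(b_r)\qquad(f\in\Theta_{n-1}).\label{norm}
\end{gather}
For generic parameters,
\begin{equation}\label{series}
P_\ba(z)=\frac{(t)_n}{a_2^n}\sum_{k=0}^nt^{n(k-n)}\frac{(a_1z^\pm)_k(a_2z^\pm)_{n-k}\prod_{u=3}^6(t^ka_1a_u)_{n-k}(t^{n-k}a_2a_u)_k}{\prod_{0\le l\le n,\ l\neq k}\theta(t^{k-l})\,\theta(t^{k+l-n}a_1/a_2)}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\psi(a_r,z)V_\ba(z)=a_r^{-1}V_{\ba[r]}(z)$, \eqref{selberg} gives $P_\ba(a_r)=a_r^{-n}C_n(\ba[r])/C_n(\ba)$. This is \eqref{eval}. In the same way,
\begin{equation}\label{Sb}
S_\bb(b_r,y)=\frac{C_{n-1}(\bb[r])}{b_r^{\,n-1}C_n(\bb)}P_{\bb[r]}(y)=\frac{\prod_{u\neq r}(b_rb_u)_{n-1}}{b_r^{\,n-1}\Nn_n(\bb)}P_{\bb[r]}(y).
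\end{equation}
The reproducing property now gives \eqref{norm}.

Put $\Pi(\ba)=\prod_{u<v}\Gamma_t(a_ua_v)$. For non-negative integers with $\sum_uk_u=2n-1$, the beta integral reads
\begin{equation}\label{moments}
\int_\T\prod_u(a_uz^\pm)_{k_u}V_\ba\,d\mu_t=\Pi(\ba)\prod_{u<v}(a_ua_v)_{k_u+k_v}.
\end{equation}
Pair the right side of \eqref{series} with $(a_3z^\pm)_j(a_4z^\pm)_{n-1-j}$, $0\leq j<n$. These functions span $\Theta_{n-1}$ generically. Let $\alpha^2=t^na_1a_2$ and $y_k=t^ka_1/\alpha$. By \eqref{moments}, the result is a multiple of
\[
\sum_{k=0}^n\frac{f(y_k)}{\prod_{l\neq k}\psi(y_k,y_l)},\qquad f(y)=(\alpha a_3y^\pm)_j(\alpha a_4y^\pm)_{n-1-j}.
\]
As $f\in\Theta_{n-1}$, this sum vanishes by Lagrange interpolation. So the series is a multiple of $P_\ba$. At $z=a_2$ only the term $k=n$ survives, and it agrees with \eqref{eval}.
\end{proof}

\begin{remark}
The kernel $S_\bb$ also has a closed form. The skew symmetric kernel $\psi(x,y)S_\bb(x,y)$ is orthogonal to $\Theta_{n-2}$ in each variable, so it has rank two. Put $B_u(y)=\psi(b_u,y)S_\bb(b_u,y)$, which is a single series by \eqref{Sb}. The Pl\"ucker relation gives
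\[
B_u(b_v)\,\psi(x,y)\,S_\bb(x,y)=B_u(x)B_v(y)-B_v(x)B_u(y).
\]
\end{remark}

\subsection{The inverse operator}
Let $\mathbb A=\{t\leq|z|\leq1/t\}$. For a function $e$ on $\mathbb A$ and $z\in\T\setminus\{\pm1\}$, put
\[
(De)(z)=t\,\frac{e(tz)-e(z/t)}{\chi(z)\vartheta(z)}.
\]

\begin{proposition}\label{inv}
\begin{enumerate}
\item[(a)] Let $f$ be even and H\"older continuous on $\T$. Then $sf$ extends to an even function, continuous on $\mathbb A$ and holomorphic inside, and
\[
Dsf=f,\qquad(sf)(\pm t^{1/2})=\pm(1,f)/\kappa.
\]
\item[(b)] Let $g$ be even and holomorphic near $\mathbb A$, and let $e=\chi g$. Then $sDe=e$ and $(1,De)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $x\in\T$, the function $s(x,\cdot)$ is holomorphic inside $\mathbb A$. By \eqref{sigma}, $s(x,\pm t^{1/2})=\pm1/\kappa$ and
\[
s(x,t\zeta)=s(x,\zeta/t)=\frac1{\kappa\,\sigma(x,\zeta)}.
\]
For $x$ and $\zeta$ near $\T$ the only poles are $x=\zeta^{\pm1}$. We have $1/\Gamma_q(x^{\pm2})=-x^{-1}\vartheta(x)\theta(x^2;q)$, $\theta(t;q)=(t;q)_\infty^2$, and $\theta(\zeta/x;q)\sim(q;q)_\infty^2(x-\zeta)/\zeta$ as $x\to\zeta$. Hence
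\[
2\pi i\,s(x,t\zeta)\frac{d\mu}{dx}=\frac{\varrho(\zeta)}{x-\zeta}-\frac{\varrho(\zeta)}{x-1/\zeta}+\text{holomorphic},\qquad\varrho=-\frac{\chi\vartheta}{2t}.
\]
The integral of $f$ against this kernel is $(sf)(t\zeta)$ for $|\zeta|>1$, and it is $(sf)(\zeta/t)$ for $|\zeta|<1$. By the Sokhotski--Plemelj formula, both extend continuously to $|\zeta|=1$. Each pole contributes $-\varrho f$ to their difference. Thus $(sf)(t\zeta)-(sf)(\zeta/t)=\chi\vartheta f/t$.

(b) The function $De$ is even and holomorphic near $\T$, because its numerator vanishes at $\pm1$. By (a), $h=sDe-e$ satisfies $h(tz)=h(z/t)$ on $\T$. By Morera's theorem it extends to a $q$-periodic holomorphic function on $\C^*$, so it is constant. Since $\chi(\pm t^{1/2})=0$, this constant equals both $(1,De)/\kappa$ and $-(1,De)/\kappa$.
\end{proof}

We have $\chi(t^{\pm1}z)=-t^{-1}z^{\mp2}\chi(z)$ and $W_{t\ba}(tz)=W_\ba(z)\prod_r\theta(a_rz)$. Therefore
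\begin{equation}\label{DA}
D(\chi W_{t\ba}f)=W_\ba\,\A_\ba f,
\end{equation}
where
\[
\A_\ba f(z)=\frac{z^2\prod_r\theta(a_r/z)\,f(z/t)-z^{-2}\prod_r\theta(a_rz)\,f(tz)}{\vartheta(z)}.
\]
If all $|a_r|<1$, then $W_{t\ba}$ is holomorphic near $\mathbb A$, so Proposition \ref{inv}(b) applies.

Suppose that $\ba$ has $2m+6$ entries with $q^d\prod_ra_r=p^{m+1}$, and let $f\in\Theta_d$. The numerator of $\A_\ba f$ changes sign under $z\mapsto1/z$, and it is multiplied by $(pz^2)^{-(d+m+3)}$ under $z\mapsto pz$. So it vanishes at the zeros of $\vartheta$. Since $\vartheta(pz)=(pz^2)^{-2}\vartheta(z)$, we get
\begin{equation}\label{raise}
\A_\ba\Theta_d\subset\Theta_{d+m+1}.
\end{equation}
In particular $\A_\ba\Theta_{n-1}\subset\Theta_n$ for a $6$-tuple of degree $n$. At $z=a_r$ one term vanishes, so
\begin{equation}\label{lead}
\A_\ba f(a_r)=-a_r^{-1}\prod_{u\neq r}\theta(a_ra_u)\,f(ta_r).
\end{equation}

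\subsection{The connection between the two families of functions}
The following structure replaces the filtration of polynomials by degree. It is stated in the general setting of Proposition \ref{corr}.

\begin{definition}
A \emph{ladder} consists of spaces $H_0\subset\dots\subset H_n=H$ with $\dim H_j=j+1$, spaces of bounded functions $0=G_0\subset\dots\subset G_n$ with $\dim G_j=j$, and a linear map $D:G_n\to H_n$, such that for $1\leq j\leq n$:
\begin{enumerate}
\item[(L1)] $DG_j\subset H_j$ and $DG_j\not\subset H_{j-1}$;
\item[(L2)] the pairing $(\cdot,\cdot)$ is non-degenerate on $G_j\times H_{j-1}$;
\item[(L3)] $sDg=g$ for $g\in G_n$, and also $(F,Dg)=0$ if $N$ is odd.
\end{enumerate}
\end{definition}

By (L2) there are $R_j\in H_j\setminus H_{j-1}$ orthogonal to $G_j$, each unique up to a factor. There are then unique $T_j\in G_{j+1}$, $0\le j<n$, with $(T_j,R_k)=\delta_{jk}$ for $0\leq k\leq n$. Let $-\gamma_j$ be the coefficient of $R_j$ in $DT_{j-1}$. It is non-zero by (L1). Put $\gamma_0=0$ and $\beta_j=(F,R_j)$.

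\begin{proposition}\label{ladder}
In a ladder,
\begin{equation}\label{tri}
DT_{j-1}=\gamma_{j-1}R_{j-2}-\gamma_jR_j\qquad(1\leq j\leq n).
\end{equation}
The functions \eqref{sof} are skew orthogonal, with $\langle Q_{2j},Q_{2j+1}\rangle=1/\gamma_{2j+1}$. If $N$ is odd, then $\beta_{2j+1}=0$ and $\beta_{2j}=\beta_0\prod_{i=1}^j\gamma_{2i-1}/\gamma_{2i}$.
\end{proposition}

\begin{proof}
For $k,l<n$, the coefficient of $R_k$ in $DT_l$ is $(T_k,DT_l)=\langle DT_k,DT_l\rangle$, by (L3). It is skew symmetric in $k,l$, and by (L1) it vanishes for $k>l+1$. This gives \eqref{tri}.

By (L3), $\langle DT_k,R_l\rangle=\delta_{kl}$. Since the $\gamma_j$ are non-zero, \eqref{tri} shows that
\begin{equation}\label{span}
H_{2j}=\operatorname{span}\{DT_0,\dots,DT_{2j-1},R_{2j}\}.
\end{equation}
Hence $R_{2j}$ is skew orthogonal to $H_{2j}$. Next, $Q_{2j+1}=-DT_{2j}/\gamma_{2j+1}$, so $\langle R_l,Q_{2j+1}\rangle=\delta_{l,2j}/\gamma_{2j+1}$. These two facts give all the skew orthogonality relations. Pairing \eqref{tri} with $F$ gives the last claim.
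\end{proof}

In the basis $(R_j)$, the partition function is therefore $\prod_{2j+1\leq n}\gamma_{2j+1}^{-1}$, multiplied by $\beta_n$ if $N$ is odd.

\begin{proof}[Proof of Theorem \ref{T1}(i)]
The tuple $\ba^{(j)}$ has degree $j$. Put
\begin{equation}\label{spaces}
H_j=W_{\ba^{(j)}}\Theta_j,\qquad G_j=\chi W_{t\ba^{(j)}}\Theta_{j-1}.
\end{equation}
Fix $j$, and abbreviate $\ba=\ba^{(j)}$, $\bb=\bb^{(j)}$, $r=r_j$. Passing to $\ba^{(j-1)}$ multiplies $W_\ba$ by $\theta(a_rz^\pm)$ and $W_{t\ba}$ by $\theta(ta_rz^\pm)$. So the spaces are nested, and $H_{j-1}$ consists of the functions $W_\ba f\in H_j$ with $f(a_r)=0$. Now (L1) follows from \eqref{DA}--\eqref{lead}, and (L3) from Proposition \ref{inv}(b). The pairing on $G_j\times H_{j-1}$ is that of $\Theta_{j-1}$ with itself for the positive measure $V_\bb\,d\mu_t$. This gives (L2).

The pairing on $G_j\times H_j$ has the weight $V_\ba\,d\mu_t$, so we may take $R_j=W_\ba P_\ba$. Write $T_{j-1}=\chi W_{t\ba}\tau$. By \eqref{norm}, the condition $(T_{j-1},R_{j-1})=1$ gives
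\[
\tau(ta_r)=\frac{(ta_r)^{1-j}\prod_{u\neq r}(ta_ra_u)_{j-1}}{\Nn_j(\bb)}.
\]
Evaluating at $a_r$ gives $\gamma_j=-\A_\ba\tau(a_r)/P_\ba(a_r)$. By \eqref{eval} and \eqref{lead}, this is $t^{1-j}/\Nn_j(\bb)$. Now apply Proposition \ref{ladder}.
\end{proof}

\begin{remark}
The odd functions can usually be taken to be single series too. Let $j\geq1$, $\ba=\ba^{(2j+1)}$, $r=r_{2j+1}$ and $u=r_{2j}$, and suppose $a_r\neq a_u$. Put $\bc=\ba[u][u]$. Then $H_{2j-1}\subset W_\bc\Theta_{2j}\subset H_{2j+1}$. The function $W_\bc P_\bc$ is skew orthogonal to $W_\bc\Theta_{2j}$, and it is not in $H_{2j}$ by \eqref{eval}. So it can replace $Q_{2j+1}$, after normalization.
\end{remark}

\section{Examples on lattices}\label{s4}

In this section $\mu$ is counting measure. For sites labelled by consecutive integers, let $F$ be the indicator of the even sites, and let
\begin{equation}\label{slat}
s(k,l)=-s(l,k)=1\quad\text{if $k<l$, $k$ is even and $l$ is odd},
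\end{equation}
with $s=0$ otherwise. For $k_1<\dots<k_N$, the Pfaffian in \eqref{pf} is $1$ if $k_i\equiv i-1\pmod2$ for all $i$, and it is $0$ otherwise \cite{BS}. The border acts as one further odd site. We call such configurations \emph{alternating}.

\subsection{Elliptic lattice}
Let $M\geq n$ with $M\equiv n\pmod2$, and suppose $t^j\notin p^\Z$ for $j\geq1$. Let $\ba\in\C^6$ have degree $n$ and satisfy $a_1a_2=t^{-M}$, but be otherwise generic. Put $z_k=a_1t^k$. The relations $v_0=v_1=1$ and
\[
\eta_{k+1}=v_kz_k^{-2}\prod_r\theta(a_rz_k),\qquad\eta_{k-1}=v_kz_k^2\prod_r\theta(a_r/z_k)\qquad(0\leq k\leq M)
\]
determine $v_0,\dots,v_M$ and $\eta_{-1},\dots,\eta_{M+1}$. They give $\eta_{-1}=\eta_{M+1}=0$. Let $\omega_k=-\vartheta(z_k)v_k$. Our ensemble gives the mass
\begin{equation}\label{dens}
\prod_{i<j}\psi(z_{k_j},z_{k_i})\prod_i\omega_{k_i}
\end{equation}
to each alternating configuration in $\{0,\dots,M\}$. Up to a constant, this is the summand of Warnaar's discrete elliptic Selberg integral \cite{Wa} at $t=q^{1/2}$.

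Choose $r_1,\dots,r_n\in\{3,\dots,6\}$. The quotients $W_{\ba^{(j)}}/W_\ba$ and $W_{t\ba^{(j)}}/W_{t\ba}$ are products of theta functions. So \eqref{spaces} defines spaces of functions on the lattice once $W_\ba$ is replaced by $\omega$ and $\chi W_{t\ba}$ by $\eta$. Put $(Dg)_k=g_{k+1}-g_{k-1}$, with $g_{-1}=g_{M+1}=0$.

\begin{proposition}\label{lattice}
These data form a ladder, after a change of $s$ for even $M$ that does not change the ensemble. The functions $R_j$ are those of Theorem \ref{T1}, with $W_\ba$ replaced by $\omega$. The constants $\gamma_j$ are those of Theorem \ref{T1} multiplied by $\Pi(\ba)/C$, where
\[
C=\frac{\sum_{k=0}^M\omega_k\eta_k\,(a_3z_k^\pm)_{2n-1}}{\prod_{u\neq3}(a_3a_u)_{2n-1}}\neq0.
\]
Here $\Pi(\ba)/\Nn_j(\bb^{(j)})$ is read as the reciprocal of a finite product of theta functions.
\end{proposition}

\begin{proof}
By construction $D(\eta f)=\omega\A_\ba f$, so (L1) holds as before. In particular $D$ is injective on $G_n$.

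For odd $M$, telescoping gives $sDg=g$. For even $M$ it gives $(F,Dg)=0$ and $sDg=g-g_MF$. In that case choose a function $\lambda$ with $(\lambda,Dg)=g_M$ on $G_n$, and add $\lambda(k)F(l)-F(k)\lambda(l)$ to $s(k,l)$. This leaves the bordered Pfaffian unchanged and gives (L3).

It remains to compare the functional $L(f)=\sum_k\omega_k\eta_kf(z_k)$ on $\Theta_{2n-1}$ with $L_\ba(f)=\Pi(\ba)^{-1}\int fV_\ba\,d\mu_t$. For $0\leq i\leq2n-2$, the tuple $\bc_i=(a_1,a_2,t^ia_3,t^{2n-2-i}a_4,a_5,a_6)$ has degree $1$. Put
\[
\xi_i=(a_3z^\pm)_i(a_4z^\pm)_{2n-2-i}\,\A_{\bc_i}1,\qquad\xi_{2n-1}=(a_3z^\pm)_{2n-1}.
\]
By \eqref{lead}, the matrix $[\xi_i(t^la_3)]$ is triangular with non-zero diagonal. So the $\xi_i$ form a basis of $\Theta_{2n-1}$.

For $\ba\in(-1,1)^6$ and $i\leq2n-2$, we have $L_\ba(\xi_i)=0$. Indeed, with $e=\chi W_{t\bc_i}$ the integral is $(e,De)=\langle De,De\rangle=0$. Also $L_\ba(\xi_{2n-1})=\prod_{u\neq3}(a_3a_u)_{2n-1}$ by \eqref{moments}. These values continue $L_\ba$ meromorphically in $p,a_1,\dots,a_5$, and the continuation is regular at generic points with $a_1a_2=t^{-M}$.

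On the lattice,
\begin{equation}\label{ratio}
\frac{v_{k+1}\eta_{k+1}}{v_k\eta_k}=\frac1{z_k^2z_{k+1}^2}\prod_r\frac{\theta(a_rz_k)}{\theta(a_r/z_{k+1})}.
\end{equation}
So for $r\geq3$, replacing $\ba$ by $\ba[r]$ multiplies $\omega_k\eta_k$ by a constant times $\theta(a_rz_k^\pm)$. Hence for $i\le 2n-2$, $L(\xi_i)$ is a multiple of the sum $\sum_k\eta_k(\eta_{k+1}-\eta_{k-1})=0$ formed with the tuple $\bc_i$. It follows that $L=CL_\ba$. By \eqref{ratio}, after the sum defining $C$ is divided by $v_0\eta_0$, only its last term has a pole at $a_4=z_M$. So $C\neq0$ generically.

The orthogonality of $P_{\ba^{(j)}}$, \eqref{eval} and \eqref{norm} are meromorphic identities for $L_\ba$, so they carry over to $L$. Their constants are generically non-zero, since the only non-generic factor is $(a_1a_2)_{j-1}=(t^{-M})_{j-1}\neq0$. Thus $R_j$ is orthogonal to $G_j$, and for $j<n$ it is not orthogonal to $G_{j+1}$. This gives (L2). The computation of $\gamma_j$ is unchanged, apart from the factor $\Pi(\ba)/C$.
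\end{proof}

\subsection{One-sided exponential lattice}\label{one}
Let the sites be $x=t^k$, with $k\geq0$ or $k\in\Z$. Let $f_\pm$ be polynomials of degree at most two with $f_+(0)=f_-(0)$. Suppose that $\omega$ and $\eta$ are positive on the lattice, that $|x|\omega$ has finite moments, and that
\begin{equation}\label{pearson}
\eta(t^{\pm1}x)=f_\pm(x)\,\omega(x).
\end{equation}
Then $\rho=\eta\omega$ satisfies the Pearson equation $f_-(tx)\rho(tx)=f_+(x)\rho(x)$. Also $\rho(x)=\omega(x)\omega(tx)f_-(tx)$, which is the relation between the two weights in \cite{LSYF}. With $\mathcal P_j$ the polynomials of degree at most $j$, put
\begin{equation}\label{qlad}
H_j=|x|\omega\,\mathcal P_j,\qquad G_j=\eta\,\mathcal P_{j-1},\qquad D(\eta u)=|x|\omega\,\frac{f_+(x)u(tx)-f_-(x)u(x/t)}{x}.
\end{equation}
Thus $Dg(x)=g(tx)-g(x/t)$ for $x>0$. If every $\eta u$ vanishes at both ends of the lattice, then (L3) follows by telescoping, and (L2) by positivity. For $k\geq0$, the outer end is the point $1/t$.

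Let $p_j$ be the monic orthogonal polynomials for $|x|\rho$, with squared norms $h_j$. Comparing leading coefficients gives
\begin{equation}\label{qgam}
R_j=|x|\omega p_j,\qquad T_j=\frac{\eta p_j}{h_j},\qquad\gamma_j=\frac{t^{1-j}f_-''-t^{j-1}f_+''}{2h_{j-1}},
\end{equation}
and (L1) holds when these $\gamma_j$ are non-zero. This covers the little $q$-Jacobi and $q$-Laguerre weights. Propositions \ref{ladder} and \ref{kernel} then give the skew orthogonal polynomials and kernels of \cite{LSYF}. Our $\gamma_j$ is their $\gamma_{j-1}$, up to a common factor.

\subsection{Two-sided exponential lattice}
The derivation in \cite{LSYF} is written on a half line, whereas the big $q$-Jacobi and Al-Salam--Carlitz weights live on two half lines. For these we use the configuration space of \cite{Ol}. Let $x_-<0<x_+$, let the sites be $x_\pm t^k$ with $k\geq0$, and let $c,d\in(1/x_-,1/x_+)$. Put
\[
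\omega(x)=\frac{(qx/x_+;q)_\infty(qx/x_-;q)_\infty}{(cx;q)_\infty(dx;q)_\infty},\qquad\eta(x)=\frac{(tx/x_+;q)_\infty(tx/x_-;q)_\infty}{(tcx;q)_\infty(tdx;q)_\infty}.
\]
Then \eqref{pearson} holds with $f_+=(1-cx)(1-dx)$ and $f_-=(1-x/x_+)(1-x/x_-)$. The weight $\eta\omega$ is the big $q$-Jacobi weight in the base $t$. For $c=d=0$ it is the Al-Salam--Carlitz weight.

Consider the positive measure $\prod_{i<j}|x_i-x_j|\prod_i|x_i|\omega(x_i)$ on the $N$-point configurations whose exponents are alternating on each half line. Let $F$ be the indicator of the even exponents. Define $s$ by \eqref{slat} on the positive half, by the negative of \eqref{slat} on the negative half, and by $s(x,y)=-s(y,x)=F(x)F(y)$ for $x>0>y$.

\begin{proposition}
This measure has the form \eqref{pf}, and \eqref{qlad} is a ladder for it, with $R_j$ and $\gamma_j$ given by \eqref{qgam}.
\end{proposition}

\begin{proof}
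List the sites in decreasing order. Regard $x_+t^{2k}$ and $x_-t^{2k+1}$ as even, and the others as odd. Then $s$ is the kernel \eqref{slat} for this order, which proves the first claim for even $N$.

For odd $N$, let $F_-$ be the restriction of $F$ to $x<0$. The part of $s$ joining the two halves is $F\otimes F_--F_-\otimes F$, so it can be removed from the bordered Pfaffian. What remains is a product of one Pfaffian for each half. On the negative half, the reversal of order and the change of sign of $s$ cancel. So each factor is the indicator of alternation.

For $g\in G_n$ we have $g(x_\pm/t)=0$. The sum of $F\,Dg$ over the half line containing $x_\pm$ is $\pm g(0)$, so $(F,Dg)=0$. On each half, the terms of $sDg$ from that half telescope to $g-g(0)F$, and the other half contributes $g(0)F$. This gives (L3). Positivity gives (L2), and (L1) holds because $cd\,x_+x_-<1$.
\end{proof}

\section{Correlation kernels}\label{s5}

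\subsection{The rank one formula, $N$ even and odd}

\begin{proposition}\label{kernel}
Consider a ladder whose partition function is non-zero. Then $K$ is given by \eqref{Kform}, $\varphi=R_n/\beta_n$ for odd $N$, and
\begin{equation}\label{Jlad}
J(x,y)=\sum_{j=0}^{n-1}T_j(x)R_j(y)+\Big(\gamma_n(sR_{n-1})(x)+\frac{\varepsilon F(x)}{\beta_n}\Big)R_n(y).
\end{equation}
\end{proposition}

\begin{proof}
Define $K$ and $\varphi$ as stated. We verify the conditions of Proposition \ref{corr}. By \eqref{tri},
\[
K=\sum_{j=0}^{n-1}DT_j\otimes R_j+\gamma_nR_{n-1}\otimes R_n.
\]
So by (L3), $s_xK+F\otimes\varphi$ is the right side of \eqref{Jlad}. For $j<n$, the coefficient of $R_j$ in $f\in H$ is $(T_j,f)$. Hence \eqref{rep} holds provided that the coefficient of $R_n$ in $f$ equals
\[
\Lambda(f)=\gamma_n\langle R_{n-1},f\rangle+\varepsilon(F,f)/\beta_n.
\]
For $f=DT_j$, both quantities are $-\gamma_n\delta_{j,n-1}$. By \eqref{span}, one further function has to be checked.

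If $N$ is even, take $f=R_{n-1}$. Both quantities vanish.

If $N$ is odd, take $f=R_n$. It is skew orthogonal to $H$, so both quantities equal $1$. The conditions \eqref{odd} follow from the same skew orthogonality, together with $(F,DT_j)=0$ and $\beta_{n-1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
The sum in \eqref{Jlad} is the reproducing kernel of $G_n\times H_{n-1}$. For the ladder \eqref{spaces} it is the first term of \eqref{Jform}. The value of $\beta_n$ follows from Proposition \ref{ladder}, since $\beta_0=\int W_{\ba^{(0)}}\,d\mu$ is the beta integral in the base $q$.
\end{proof}

\subsection{General weights}
We return to the circle, with $H=w\Theta_n$. Fix $a\in(p,1)$, so that $\theta(az^\pm)>0$ on $\T$.

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Take $G=sH^0\subset E$ and $H'=w\,\theta(az^\pm)\Theta_{n-1}$. Let $f_1,\dots,f_n$ be a basis of $H^0$, and let $f_0\in H$ satisfy $(1,f_0)=1$. By \eqref{sigma},
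\[
(sf_j)(x)=\frac{2X(x)}\kappa\int\frac{f_j(y)\,d\mu(y)}{X(x)+X(y)}\qquad(1\leq j\leq n).
\]
Apply Andr\'eief's identity to $f_0,\dots,f_n$ and to the functions $1$ and $1/(X(x_i)+X(y))$, and evaluate the resulting Cauchy determinant. Write $\Delta_X(x)=\prod_{i<j}(X(x_j)-X(x_i))$. We find that $\det[(sf_j)(x_i)]_{i,j=1}^n$ is a non-zero constant times
\[
\Delta_X(x)\prod_{i=1}^nX(x_i)\int_{\T^N}\frac{\Delta(y)\Delta_X(y)}{\prod_{i,k}(X(x_i)+X(y_k))}\prod_{k=1}^Nw(y_k)\,d\mu(y_k).
\]
By \eqref{pair}, $\Delta\Delta_X>0$ almost everywhere. So the product of this determinant with the determinant of a basis of $H'$ is a constant times an almost everywhere positive function. Hence $G$ and $H'$ pair non-degenerately, and their reproducing kernel $S$ is a correlation kernel of an $n$-point determinantal probability measure. By Lemma \ref{rank}, $J-S$ has rank one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
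Let $w$ be a multiple of $W_\ba$. By Proposition \ref{inv}(b), \eqref{DA} and \eqref{raise}, $D$ maps $\chi W_{t\ba}\Theta_{n-1}$ injectively into $H^0$, and hence onto it. So $sH^0=\chi W_{t\ba}\Theta_{n-1}$, and the kernel $S$ of part (i) has the required type.

Conversely, suppose that $J-u(x)S(x,y)v(y)$ has rank one, with $S\in\Theta_{n-1}\otimes\Theta_{n-1}$. Then the $N$-dimensional space $E$ lies in the sum of $u\Theta_{n-1}$ and a line. So it equals this sum, and $u\Theta_{n-1}\subset E$.

The functions in $\Theta_{n-1}$ have no common zero. By Proposition \ref{inv}(a), $u$ therefore extends to an even function, continuous on $\mathbb A$ and holomorphic inside. The same proposition gives $e(t^{1/2})=(-1)^{N+1}e(-t^{1/2})$ for all $e\in E$. Since $n\geq2$ and $\psi(t^{1/2},-t^{1/2})\neq0$, the evaluations at $\pm t^{1/2}$ are independent on $\Theta_{n-1}$. Hence $u(\pm t^{1/2})=0$. So $g=u/\chi$ is also continuous on $\mathbb A$ and holomorphic inside.

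Put $A(z)=z^{-2}g(tz)/w(z)$ on $\T$. It is not identically zero, by the maximum principle. Since $DE\subset H$, there is a linear map $\mathcal L:\Theta_{n-1}\to\Theta_n$ with
\[
A(1/z)f(z/t)-A(z)f(tz)=\vartheta(z)\,(\mathcal Lf)(z).
\]
Take $f=\phi_1f_0$ and $f=\phi_2f_0$ with $f_0\in\Theta_{n-2}$, and eliminate $A(1/z)$. As $\psi(z/t,tz)=t\,\theta(1/q)\vartheta(z)$, we get
\[
t\,\theta(1/q)\,A(z)f_0(tz)=\phi_2(z/t)\,\mathcal L(\phi_1f_0)(z)-\phi_1(z/t)\,\mathcal L(\phi_2f_0)(z).
\]
Here $\theta(1/q)\neq0$ and $f_0$ is arbitrary. So $A$ extends holomorphically to $\C^*$, with $A(pz)=q^{n-1}(pz^2)^{-3}A(z)$. It has six zeros modulo $p^\Z$, and we can write
\[
A(z)=c\,z^{-2-\ell}\prod_{r=1}^6\theta(a_rz),\qquad p<|a_r|\leq1,\qquad\prod_ra_r=p^{1-\ell}q^{1-n},
\]
with $c\neq0$ and $\ell\in\Z$. Since $|\prod_ra_r|\leq1$ and $n\geq2$, we have $\ell\leq0$.

Because $|a_r|>p$, the function $W_{t\ba}$ has no zeros in $\mathbb A$. So $h=g/W_{t\ba}$ is even, continuous on $\mathbb A$ and holomorphic inside. On $\T$,
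\[
h(t^{\pm1}z)=c\,z^{\mp\ell}\,w(z)/W_\ba(z).
\]
By Morera's theorem, $h$ extends holomorphically to $\C^*$ with $h(qz)=(qz^2)^{-\ell}h(z)$. It then has $2\ell$ zeros modulo $q^\Z$, so $\ell\geq0$. Hence $\ell=0$, $h$ is constant, and $w$ is a multiple of $W_\ba$. Finally $|a_r|<1$, since otherwise $W_\ba$ would have a pole on $\T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(iii)]
Let $d=n-m-1$ and $G=\chi W_{t\ba}\Theta_d$. By \eqref{DA}, \eqref{raise} and Proposition \ref{inv}(b), $DG\subset H^0$ and $G=sDG\subset E$. The pairing of $G$ with $H'=W_\ba\,\theta(az^\pm)^{m+1}\Theta_d$ is that of $\Theta_d$ with itself for a positive weight. By Lemma \ref{rank}, its reproducing kernel differs from $J$ by rank $m+1$.

Now let $S$ be any kernel of Christoffel--Darboux type. As a function of $x$ it lies in a space $U=u\Theta_k$, and
\[
\operatorname{rank}(J-S)\geq N-\dim(E\cap U).
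\]
If $U\cap G=0$, then $\dim(E\cap U)\leq m+1$. The rank is then at least $N-m-1\geq m+1$.

Suppose instead that $U\cap G\neq0$. Then each $e\in E\cap U$ has the form $\chi W_{t\ba}h$, with $h$ even, meromorphic, and satisfying $h(pz)=(pz^2)^{-d}h(z)$. Since $De\in H$, the function $\A_\ba h$ is holomorphic on $\C^*$. We claim that $h$ has no pole.

Assume it has one. There are finitely many poles modulo $p^\Z$, so the $q^\Z$-orbit of this pole contains finitely many. Let $z_0$ and $q^Lz_0$ be the first and the last. At $z=z_0/t$, the function $h(tz)$ has a pole and $h(z/t)$ does not. So $a_uz_0/t\in p^\Z$ for some $u$. Likewise, at $z=tq^Lz_0$ we get $a_v/(tq^Lz_0)\in p^\Z$ for some $v$. Then $a_ua_v\in q^{L+1}p^\Z$, which is excluded.

Thus $h\in\Theta_d$ and $E\cap U\subset G$. Again the rank is at least $m+1$.
\end{proof}

\section{Further remarks}\label{s6}

Theorem \ref{T2}(iii) with $m=0$ shows that, for generic parameters, the correction in \eqref{Jform} cannot be removed by another choice of unitary ensemble. Some genericity is necessary in (iii), because two parameters with $a_ua_v=pq$ cancel from the weight.

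Theorem \ref{T2} is proved only on the circle. The proof of (i) uses the Cauchy structure \eqref{sigma}, which the lattice kernel \eqref{slat} does not have. On the elliptic lattice we have treated generic parameters, for which \eqref{dens} is in general a complex measure.

Two problems seem natural. The biorthogonal functions have many limits that are not polynomials \cite{BR}, and one expects each of them to carry a ladder. The other problem is the behaviour of \eqref{Jform} for large $N$, where the balancing condition forces $p$ or $q$ to vary with $N$.

\begin{thebibliography}{99}

\bibitem{AFNM} M. Adler, P. J. Forrester, T. Nagao and P. van Moerbeke, Classical skew orthogonal polynomials and random matrices, \emph{J. Stat. Phys.} 99 (2000), 141--170.

\bibitem{BS} A. Borodin and E. Strahov, Correlation kernels for discrete symplectic and orthogonal ensembles, \emph{Comm. Math. Phys.} 286 (2009), 933--977.

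\bibitem{dB} N. G. de Bruijn, On some multiple integrals involving determinants, \emph{J. Indian Math. Soc.} 19 (1955), 133--151.

\bibitem{BR} F. J. van de Bult and E. M. Rains, Limits of elliptic hypergeometric biorthogonal functions, arXiv:1110.1456.

\bibitem{DS} J. F. van Diejen and V. P. Spiridonov, An elliptic Macdonald--Morris conjecture and multiple modular hypergeometric sums, \emph{Math. Res. Lett.} 7 (2000), 729--746.

\bibitem{FK} P. J. Forrester and M. Kieburg, Relating the Bures measure to the Cauchy two-matrix model, \emph{Comm. Math. Phys.} 342 (2016), 151--187.

\bibitem{FL} P. J. Forrester and S.-H. Li, Classical discrete symplectic ensembles on the linear and exponential lattice: skew orthogonal polynomials and correlation functions, arXiv:1902.09042.

\bibitem{FR} P. J. Forrester and E. M. Rains, Inter-relationships between orthogonal, unitary and symplectic matrix ensembles, arXiv:solv-int/9907008.

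\bibitem{LSYF} S.-H. Li, B.-J. Shen, G.-F. Yu and P. J. Forrester, Discrete orthogonal ensemble on the exponential lattices, arXiv:2206.08633.

\bibitem{Ol} G. Olshanski, Macdonald-level extension of beta ensembles and large-$N$ limit transition, arXiv:2007.06264.

\bibitem{R00} E. M. Rains, Correlation functions for symmetrized increasing subsequences, arXiv:math/0006097.

\bibitem{R05} E. M. Rains, Recurrences for elliptic hypergeometric integrals, arXiv:math/0504285.

\bibitem{R10} E. M. Rains, Transformations of elliptic hypergeometric integrals, \emph{Ann. of Math.} 171 (2010), 169--243.

\bibitem{R18} E. M. Rains, Multivariate quadratic transformations and the interpolation kernel, \emph{SIGMA} 14 (2018), 019.

\bibitem{RV} E. M. Rains and M. Vazirani, Vanishing integrals of Macdonald and Koornwinder polynomials, \emph{Transform. Groups} 12 (2007), 725--759.

\bibitem{Ro} H. Rosengren, Determinantal elliptic Selberg integrals, arXiv:1803.05186.

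\bibitem{Sp} V. P. Spiridonov, Theta hypergeometric integrals, \emph{St. Petersburg Math. J.} 15 (2004), 929--967.

\bibitem{SZ} V. P. Spiridonov and A. S. Zhedanov, Spectral transformation chains and some new biorthogonal rational functions, \emph{Comm. Math. Phys.} 210 (2000), 49--83.

\bibitem{Ti} M. Tierz, Integrable contour kernels in discrete $\beta=1,4$ ensembles, universality and Kuznetsov multipliers, arXiv:2511.08356.

\bibitem{Wa} S. O. Warnaar, Summation and transformation formulas for elliptic hypergeometric series, \emph{Constr. Approx.} 18 (2002), 479--502.

\bibitem{Wi} H. Widom, On the relation between orthogonal, symplectic and unitary matrix ensembles, \emph{J. Stat. Phys.} 94 (1999), 347--363.

\end{thebibliography}

\end{document}
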